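\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{\bf\Large Tur\'an densities of $5$-uniform tight cycles and\\ $6$-uniform tight cycles minus one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Tur\'an density of the $5$-uniform tight cycle of every length $\ell\ge120$ not divisible by $5$. It is an explicit algebraic number $0.496141\ldots$. This settles the first uniformity left open by Kam\v cev--Letzter--Pokrovskiy and by Sankar. We also show that the $6$-uniform tight cycle minus one edge has Tur\'an density $15/31$ for every length $\ell\ge150$ coprime to $6$. Both values are attained by recursive constructions. The upper bounds come from a discharging argument that uses no flag algebras and no stability analysis.
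\end{abstract}

\section{Introduction}

An \textbf{$r$-graph} $\HH$ is a family of $r$-element subsets of a vertex set $V$, and $|\HH|$ is the number of these subsets. For an $r$-graph $F$, let $\mathrm{ex}(n,F)$ be the largest size of an $n$-vertex $r$-graph with no copy of $F$. The \textbf{Tur\'an density} of $F$ is $\pi(F)=\lim_{n\to\infty}\mathrm{ex}(n,F)/\binom nr$. Few such densities are known when $r\ge3$; see the survey~\cite{Kee}.

The \textbf{tight cycle} $C_\ell^r$ has vertex set $\mathbb Z_\ell$, and its edges are the intervals of length $r$. Deleting one edge gives $C_\ell^{r-}$. When $r\mid\ell$, both are $r$-partite and have density zero~\cite{Erd}.

For $r=3$ and large $\ell\not\equiv0\pmod3$, Kam\v cev--Letzter--Pokrovskiy~\cite{KLP} proved that $\pi(C_\ell^3)=2\sqrt3-3$, matching a recursive construction of Mubayi--R\"odl~\cite{MR}, and Balogh--Luo~\cite{BL} proved that $\pi(C_\ell^{3-})=1/4$. Flag algebra computations later reached short lengths~\cite{BLLP1,BLLP2,LMP}. They also solved the corresponding problems in the $\ell_2$-norm, in the work of Bodn\'ar--Deng--Hou--Liu--Zhao~\cite{BDHLZ}, which is our starting point, and of Dvo\v r\'ak--Lidick\'y--Pfender--Volec~\cite{DLPV}.

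For $r=4$, Sankar~\cite{San} proved that $\pi(C_\ell^4)=1/2$ for large $\ell\not\equiv0\pmod4$. Chen--Hou--Liu--Zhang--Zhao~\cite{CHLZZ} treated short lengths $\ell\equiv2\pmod 4$, for both $C_\ell^4$ and $C_\ell^{4-}$. In these results the extremal construction is not recursive. Sankar's paper closes with conjectures on higher uniformities, beginning with $r=5$.

We prove that the following two recursive constructions are asymptotically optimal. The first is the $5$-uniform analogue of the Mubayi--R\"odl construction, and we do not claim it as new; compare~\cite[Section~7]{San}.

For an \textbf{$A_{\rm rec}$-construction}, split the vertex set into $X$ and $W$, take all $5$-sets with exactly two or four vertices in $W$, and repeat inside $X$. If $|W|/|X|\to t$ at every step, the density tends to $1/(1+g(t))$, where
\[
g(t)=\frac{t^4+10t^2+5}{5t^3+10t}.
\]
Put $\kappa=\min_{t>0}g(t)=1.0155558\ldots$. The minimum is attained at $t_0=1.842514\ldots$, whose square is the real root of $w^3-4w^2+5w-10$.

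For a \textbf{$B_{\rm rec}$-construction}, split the vertex set into two halves, take all $6$-sets with two vertices in one half and four in the other, and repeat inside both halves. The density tends to $\frac{30}{64}/(1-\frac2{64})=\frac{15}{31}$.

\begin{theorem}\label{T5}
If $\ell\ge120$ and $5\nmid\ell$, then $\pi(C_\ell^5)=1/(1+\kappa)=0.496141\ldots$.
\end{theorem}

\begin{theorem}\label{T6}
If $\ell\ge150$ and $\gcd(\ell,6)=1$, then $\pi(C_\ell^{6-})=15/31$.
\end{theorem}

The proofs in~\cite{BDHLZ,BLLP1,LMP} locate the top-level partition of a nearly extremal hypergraph and then recurse. We never look for that partition. Our argument has three steps.
\begin{enumerate}
\item The vertices of each edge split into at least two \textbf{blocks}, and these splittings are compatible along short walks. This is a bounded-length form of Sankar's tight connectivity groups~\cite{San}, which extend ideas from~\cite{BL,KLP}.
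\item Each non-edge distributes at most one unit of charge among adjacent edges. We show that every edge receives at least $\kappa$ when $r=5$, and at least $16/15$ when $r=6$. This refines the codegree double counting of de Caen~\cite{dC}.
\item Certain \textbf{sealed} non-edges give no charge in one direction, and codegrees are measured relative to the vertices that remain. The rules are then tight at every depth of the recursion at once.
\end{enumerate}

Section~\ref{Spre} contains the lower bounds and two general lemmas, and Section~\ref{Sloc} describes the local structure. We prove Theorem~\ref{T6}, which is the simpler one, in Section~\ref{S6}, and Theorem~\ref{T5} in Section~\ref{S5}. Section~\ref{Srem} lists open problems.

\section{Preliminaries}\label{Spre}

We first check the lower bounds. Every edge of an $A_{\rm rec}$-construction meets $W$ in an even number of vertices, so this number $a$ is constant along a tight cycle. If $a=0$, the cycle lies in $X$ and we use induction. If $a\in\{2,4\}$, double counting gives $5\mid a\ell$, so $5\mid\ell$.

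Similarly, all edges of a copy of $C_\ell^{6-}$ in a $B_{\rm rec}$-construction meet the first half in the same number $a$ of vertices, and by induction we may assume $a\in\{2,4\}$. Write the copy as a tight walk $w_1\dots w_{\ell+4}$ with $w_{\ell+i}=w_i$ for $i\in[4]$. The half containing $w_i$ depends only on $i$ modulo $6$. If $\ell\equiv\pm1\pmod6$, then five of the six residues give the same half, which contradicts $a\in\{2,4\}$.

A \textbf{homomorphism} $F\to\HH$ is a map of vertices that sends edges to edges. By supersaturation, forbidding all homomorphic images of $F$ gives the same density as forbidding $F$; see~\cite{Kee}. It therefore remains to prove the following.

\begin{theorem}\label{Thom}
Let $\HH$ be an $r$-graph on $n$ vertices.
\begin{enumerate}
\item If $r=5$, $\ell\ge120$, $5\nmid\ell$, and there is no homomorphism $C_\ell^5\to\HH$, then $5!\,|\HH|\le n^5/(1+\kappa)$.
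\item If $r=6$, $\ell\ge150$, $\gcd(\ell,6)=1$, and there is no homomorphism $C_\ell^{6-}\to\HH$, then $6!\,|\HH|\le15n^6/31$.
\end{enumerate}
\end{theorem}

From now on we work with ordered tuples. A tuple $f\in V^r$ is an \textbf{edge} if $\{f_1,\dots,f_r\}\in\HH$, and a \textbf{non-edge} otherwise. Let $f^{i\to v}$ be obtained by replacing $f_i$ with $v$, and put
\[
N_i(f)=\{v: f^{i\to v}\text{ is an edge}\},\qquad d_i(f)=|N_i(f)|,\qquad R_f(v)=\{i:v\in N_i(f)\}.
\]
The set $N_i(f)$ does not depend on $f_i$. If $f$ is a non-edge and $e=f^{i\to y}$ is an edge, then
\begin{equation}\label{Ecol}
R_e(f_i)=R_f(y)\setminus\{i\},
\end{equation}
because $e^{j\to f_i}$ is a reordering of $f^{j\to y}$ for $j\ne i$.

A system of \textbf{demands} assigns a number $c(e,i,v)\ge0$ to each edge $e$, position $i$ and vertex $v\notin N_i(e)$. This demand is made \textbf{at position $i$ of the non-edge} $e^{i\to v}$. The \textbf{incomes} of an edge $e$ and the \textbf{loads} of a non-edge $f$ are
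\[
I_i(e)=\frac1{d_i(e)}\sum_{v\notin N_i(e)}c(e,i,v),\qquad
L_i(f)=\frac1{d_i(f)}\sum_{y\in N_i(f)}c(f^{i\to y},i,f_i),
\]
where $L_i(f)=0$ if $d_i(f)=0$. Thus a load is an average of demands. Write $I(e)=\sum_iI_i(e)$.

\begin{lemma}\label{Ldis}
If $I(e)\ge K$ for every edge and $\sum_iL_i(f)\le1$ for every non-edge, then $r!\,|\HH|\le n^r/(1+K)$.
\end{lemma}
\begin{proof}
The total income equals the total load, so $K\,r!\,|\HH|\le n^r-r!\,|\HH|$.
\end{proof}

All our demands will be less than $1/2$. A tuple with a repeated entry has at most two nonzero loads, so we need only check loads at non-edges with distinct entries.

Given $a,b>0$ and $s\ge a^2/(6b)$, define for $\tau>0$
\begin{equation}\label{Epsi}
\Psi(\tau)=\begin{cases}a^2\tau/(4b),&\tau\le2b/a,\\ a-b/\tau,&\tau\ge2b/a,\end{cases}
\qquad\varphi(\tau)=\max\{s,\Psi(\tau)/\tau\}.
\end{equation}
The function $\Psi$ is increasing, concave and differentiable, and $\Psi(\tau)\ge a-b/\tau$ everywhere. The function $\varphi$ is non-increasing.

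\begin{lemma}\label{Lline}
If $q>0$, $0\le m\le q$ and $\tau\ge2q-m$, then $m\varphi(\tau)+(\tau-m)s\ge\Psi(q)$.
\end{lemma}
\begin{proof}
Note that $\tau\ge q$. If $\varphi(\tau)=s$, the left side is $\tau s\ge\Psi(\tau)\ge\Psi(q)$. Otherwise it equals $\Psi(\tau)-(\tau-m)(\varphi(\tau)-s)$. In this case $2\varphi(\tau)-\Psi'(\tau)$ is either $a^2/(4b)$ or $2a/\tau-3b/\tau^2$, so it is at most $a^2/(3b)\le2s$. Since $\tau-m\le2(\tau-q)$, the left side is at least $\Psi(\tau)-(\tau-q)\Psi'(\tau)\ge\Psi(q)$.
\end{proof}

\section{Local structure}\label{Sloc}

Let $\HH$ satisfy either hypothesis of Theorem~\ref{Thom}. In both cases $\gcd(r,\ell)=1$ and there is no homomorphism $C_\ell^r\to\HH$.

A \textbf{walk} is a sequence of edges in which consecutive edges share at least $r-1$ vertices. Its length is its number of steps. Each step defines a bijection between two vertex sets that fixes the shared vertices. The composition of these bijections is the \textbf{transport} of the walk.

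\begin{lemma}\label{Lclose}
Let a walk of length $N\le\ell/r$ start at $(x_1,\dots,x_r)$ and have transport $\theta$. Take indices modulo $r$. If $\theta(x_{i+\ell})=x_i$ for all $i\in[r-2]$, then there is a homomorphism $C_\ell^{r-}\to\HH$. If this also holds for $i=r-1$, then there is a homomorphism $C_\ell^r\to\HH$.
\end{lemma}
\begin{proof}
Order each edge of the walk by transporting the initial order. Consecutive tuples then differ in at most one position. Concatenate them and repeat the last tuple indefinitely. In the resulting sequence $w_1w_2\dots$, any $r$ consecutive terms form an edge, and $w_j=\theta(x_j)$ for $j>rN$. Hence $w_{\ell+i}=w_i$ for the stated values of $i$.
\end{proof}

Choosing the initial order along a cycle of $\theta$, we see that no closed walk of length at most $\ell/r$ has an $r$-cycle as its transport. When $r=6$ we have $\ell\equiv\pm1\pmod 6$, so the transport cannot be a $5$-cycle either.

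For an edge $e$, join positions $i\neq j$ if $N_i(e)\cap N_j(e)\ne\emptyset$. The components of this graph are the \textbf{blocks} of $e$. We identify a block with the set of vertices in its positions. Each set $R_e(v)$ lies within one block. An edge with exactly two blocks is \textbf{rigid}, and its \textbf{type} is the pair of block sizes. An edge with more blocks is \textbf{loose}.

\begin{lemma}\label{Lblock}
Let $T=6$ if $r=5$, and $T=3$ if $r=6$.
\begin{enumerate}
\item Every edge is rigid or loose. If $r=6$, every block has size at most four.
\item If a walk of length at most $T$ leads from a rigid edge $e$ to an edge $e'$, then the image of each block of $e$ is a union of blocks of $e'$. In particular, if $e'$ is rigid, these images are its two blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v\in N_i(e)\cap N_j(e)$, the closed walk $e,e^{i\to v},e^{j\to v},e$ has length three and transposes $e_i$ and $e_j$. The product of the transpositions along the edges of a $k$-vertex tree is a $k$-cycle. A block with at least five vertices would therefore give a $5$-cycle as the transport of a closed walk of length $12$. This proves (i).

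If (ii) fails, two joined vertices of $e'$ come from different blocks of $e$. Walking to $e'$, transposing them and returning transposes two vertices in different blocks of $e$, in at most $2T+3$ steps. Together with spanning trees of the two blocks, this gives an $r$-cycle in at most $3(r-1)+2T\le\ell/r$ steps, a contradiction.
\end{proof}

A non-edge $f$ is \textbf{sealed at $i$} if there is a vertex $y$ with $R_f(y)=[r]\setminus\{i\}$ such that $f^{j\to y}$ has type $(r-2,2)$ for some $j\ne i$. By~\eqref{Ecol}, the small block of that edge is $\{y,f_i\}$. For any tuple $f$, define
\[
F_i(f)=\{v:f^{i\to v}\text{ is sealed at }i\},\qquad
\tau_i(f)=\frac{n-d_i(f)-|F_i(f)|}{d_i(f)}\quad\text{if }d_i(f)>0 .
\]
Neither depends on $f_i$, and $F_i(f)\cap N_i(f)=\emptyset$. A pair $\{i,j\}$ is \textbf{marked} in an edge $e$ if some walk of length at most three, from an edge of type $(r-2,2)$ to $e$, carries the small block onto $\{e_i,e_j\}$.

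\begin{lemma}\label{Lseal}
Let $e$ be an edge, $f$ a non-edge, and $i\ne j$.
\begin{enumerate}
\item If $f$ is sealed at $i$ and $z\in N_j(f)$, then some walk of length at most two, from an edge of type $(r-2,2)$ to $f^{j\to z}$, carries the small block onto $\{z,f_i\}$.
\item If $N_j(e)\cap F_i(e)\ne\emptyset$, then $\{i,j\}$ is marked in $e$.
\item If $N_j(f)\cap F_i(f)\ne\emptyset$, then $\{i,j\}$ is a block of every rigid edge $f^{j\to y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $f^{k\to y}$ witness the sealing and take the walk $f^{k\to y},f^{j\to y},f^{j\to z}$.

For (ii), let $v$ lie in the intersection. Applying (i) to $e^{i\to v}$ and $z=e_i$, we reach $e^{j\to v}$ with the small block at $\{e_i,v\}$. One more step leads to $e$ and sends $v$ to $e_j$.

For (iii), let $v$ lie in the intersection. Applying (i) to $f^{i\to v}$ and $z=f_i$, we reach $f^{j\to v}$ with the small block at $\{f_i,v\}$. Step to $f^{j\to y}$ and use Lemma~\ref{Lblock}.
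\end{proof}

\begin{lemma}\label{Lloose}
Group the blocks of a loose edge $e$ into three nonempty parts with $a_1,a_2,a_3$ positions. Suppose that $c(e,i,v)\ge s$ whenever $v\in N_j(e)$ and $i,j$ lie in different parts. Then
$I(e)\ge2s(\sqrt{a_1a_2}+\sqrt{a_1a_3}+\sqrt{a_2a_3})$.
\end{lemma}
\begin{proof}
Let $p_k$ be the size of the union of the sets $N_j(e)$ over part $k$. These three unions are disjoint, so $I(e)\ge s\sum_{k\ne m}a_kp_m/p_k$. Apply the AM--GM inequality to each pair of parts.
\end{proof}

\section{Proof of Theorem~\ref{Thom}(ii)}\label{S6}

Let $r=6$. The following lemma makes further use of the missing edge of $C_\ell^{6-}$.

\begin{lemma}\label{Lsep}
Let $f$ be a non-edge, let $e=f^{i\to y}$ be rigid, and let $C=R_f(y)$. If $C\setminus\{i\}$ is a block of $e$, then $N_j(f)\cap N_k(f)=\emptyset$ for all $j\in C$ and $k\notin C$.
\end{lemma}
\begin{proof}
Since $|C|\ge3$, the entries of $f$ are distinct. Suppose that $z\in N_j(f)\cap N_k(f)$. Choose $j'\in C\setminus\{j\}$, and put $X=f^{j'\to y}$ and $Y=f^{k\to z}$. The walks $e,X$ and $e,f^{j\to y},f^{j\to z},Y$ carry the given block to
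\[
B_X=\{f_m:m\in C\setminus\{j'\}\}\quad\text{and}\quad B_Y=\{f_m:m\in C\setminus\{j\}\}.
\]
Every permutation of a $p$-vertex tree is a product of at most $\binom p2$ transpositions along its edges: move the correct element to a leaf and delete that leaf. Hence every permutation of $e$ preserving both blocks needs at most seven such transpositions. It follows that every bijection $X\to Y$ taking $B_X$ to $B_Y$ is the transport of a walk of length at most $1+21+3\le\ell/6$.

The four vertices $f_m$ with $m\ne j',k$ lie in both $X$ and $Y$. List them as $x_1,\dots,x_4$, with those in $B_Y$ first, then $f_j$, and then the rest. Put $x_5=y$ and $x_6=f_k$. For $m\in[4]$, we have $x_{m+1}\in B_X$ if and only if $x_m\in B_Y$. So one of the bijections above satisfies $\theta(x_{m+1})=x_m$ for all $m\in[4]$. If $\ell\equiv1\pmod6$, Lemma~\ref{Lclose} gives a homomorphism $C_\ell^{6-}\to\HH$. If $\ell\equiv-1\pmod6$, it does so for the order $x'_m=x_{5-m}$. Either way we have a contradiction.
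\end{proof}

In particular, if $f$ is sealed at $i$, then $N_i(f)$ is disjoint from every other $N_j(f)$. Applying this to $f=e^{i\to v}$ and using~\eqref{Ecol}, we get
\begin{equation}\label{Eunsealed}
N_j(e)\cap F_i(e)=\emptyset\qquad\text{for every edge $e$ and all $i,j$.}
\end{equation}

Use~\eqref{Epsi} with $a=4/15$, $b=1/10$ and $s=13/90$. Then $\varphi\le8/45$, and
\begin{equation}\label{Epair}
\varphi(\tau)+\varphi(\tau')\le1/3\qquad\text{whenever }\tau\tau'\ge1.
\end{equation}
Indeed, this is clear if one of the values is $s$. Otherwise, since $\Psi(\tau)/\tau$ is non-increasing and is constant for $\tau\le3/4$, it suffices to bound $\Psi(\tau)/\tau+\tau\Psi(1/\tau)$ for $3/4\le\tau\le1$. With $w=\tau+1/\tau\ge2$, this sum equals $4w/15-(w^2-2)/10\le1/3$.

Define $c(e,i,v)$ by the first rule that applies.
\begin{enumerate}[label=(\alph*)]
\item If $v\in F_i(e)$, it is $0$.
\item If $e$ is rigid and $R_e(v)$ is a block, it is $1/5$, $8/45$ or $\varphi(\tau_i(e))$, according as that block has size $4$, $3$ or $2$.
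\item Otherwise it is $3/20$ if $|R_e(v)|\ge3$, and $s$ if $|R_e(v)|\le2$.
\end{enumerate}

\begin{lemma}\label{L6load}
Every non-edge $f$ has total load at most $1$.
\end{lemma}
\begin{proof}
If $f$ is sealed, one load is zero and the other five are at most $1/5$. So assume it is not sealed. Then no demand of $1/5$ is made at $f$, and all loads are at most $8/45$.

Suppose that an edge $f^{i\to y}$ of type $(3,3)$ makes a demand at $f$ by rule~(b). Then $|R_f(y)|=4$. By Lemma~\ref{Lsep} and~\eqref{Ecol}, every demand at the other two positions has $|R_e(v)|\le1$ and so equals $s$. The total load is at most $4\cdot\frac8{45}+2s=1$.

In the remaining case, every demand at a position $k$ is either at most $3/20$ or equal to $\varphi(\tau_k(f))$ by rule~(b). Let $L_i$ be the largest load. We may assume $L_i>1/6$, so some edge $f^{i\to y}$ makes a demand by rule~(b), and $L_i\le\varphi(\tau_i(f))$. The set $C=R_f(y)$ has size three. It suffices to show that $L_i+L_k\le1/3$ for every $k\notin C$.

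This is clear if $L_k\le3/20$. Otherwise $L_k\le\varphi(\tau_k(f))$, and some rigid edge $f^{k\to z}$ has $k$ in a block of size four. By Lemmas~\ref{Lsep} and~\ref{Lseal}(iii), the set $N_k(f)$ avoids $N_i(f)\cup F_i(f)$, and $N_i(f)$ avoids $N_k(f)\cup F_k(f)$. Hence $\tau_i(f)\tau_k(f)\ge1$, and~\eqref{Epair} applies.
\end{proof}

\begin{lemma}\label{L6inc}
Every edge $e$ has $I(e)\ge16/15$.
\end{lemma}
\begin{proof}
We use~\eqref{Eunsealed} throughout. If $e$ is loose, Lemma~\ref{Lloose} gives $I(e)\ge10s>16/15$. Otherwise let $P,Q$ be its blocks, with $|P|\ge|Q|$. Write $d_i=d_i(e)$, $D_P=\sum_{i\in P}d_i$ and $D_Q=\sum_{i\in Q}d_i$.

Suppose that $e$ has type $(3,3)$. If $R_e(v)$ lies in the block not containing $i$, then $c(e,i,v)\ge\frac8{135}|R_e(v)|$. Since $\sum_{i\in P}1/d_i\ge9/D_P$, and likewise for $Q$, we get
\[
I(e)\ge\frac8{15}\Bigl(\frac{D_Q}{D_P}+\frac{D_P}{D_Q}\Bigr)\ge\frac{16}{15}.
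\]

Suppose that $e$ has type $(4,2)$, and put $q=D_Q/2$. If $i\in Q$ and $R_e(v)\subseteq P$, then $c(e,i,v)\ge|R_e(v)|/20$. Thus $\sum_{i\in Q}I_i(e)\ge D_P/(10q)$. Let $m$ count the vertices with $R_e(v)=Q$. The two neighborhoods belonging to $Q$ have a union of size $2q-m$, so $\tau_i(e)\ge(2q-m)/d_i$ for $i\in P$. Lemma~\ref{Lline}, applied to $m/d_i$ and $q/d_i$, gives
\[
I_i(e)\ge\Psi(q/d_i)\ge\frac4{15}-\frac{d_i}{10q}\qquad(i\in P).
\]
Adding these bounds gives $I(e)\ge16/15$.
\end{proof}

Lemmas~\ref{Ldis}, \ref{L6load} and~\ref{L6inc} prove Theorem~\ref{Thom}(ii), and hence Theorem~\ref{T6}.

\section{Proof of Theorem~\ref{Thom}(i)}\label{S5}

Let $r=5$, and put
\[
S=\frac{5\kappa^2}{16}\approx0.322298,\qquad s=\frac{1-2S}3\approx0.118468,\qquad s'=\frac{\kappa t_0}4-\frac{t_0^2}{10}\approx0.128308.
\]
Use~\eqref{Epsi} with this $s$ and with $a=\kappa/3$, $b=1/6$. This is allowed since $s>\kappa^2/9$. Note that $\varphi\le\kappa^2/6<0.172$. Writing $x_+=\max\{x,0\}$, define
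\[
\delta(\tau)=\begin{cases}s',&\tau<1,\\ s,&\tau\ge1,\end{cases}\qquad
\sigma(\tau)=\min\Bigl\{S,\ \delta(\tau)+5\bigl(\tfrac\kappa4-\delta(\tau)\tau\bigr)_+^2\Bigr\}.
\]

\begin{fact}\label{Fnum}
The following hold for positive $q,\tau,\tau'$.
\begin{enumerate}
\item If $q\le\tau$, then $q\sigma(\tau)+(\tau-q)\delta(\tau)\ge\frac\kappa4-\frac1{20q}$.
\item If $\tau\tau'\ge1$, then $2\sigma(\tau)+3\varphi(\tau')\le1$.
\item If $\tau\ge2/3$, then $\sigma(\tau)<0.271$. If $\tau\ge3/2$, then $\sigma(\tau)\le\varphi(\tau)$.
\item If $\tau,\tau'\ge2/3$ and $\tau\tau'\ge1$, then $\sigma(\tau)+\sigma(\tau')<0.435$.
\end{enumerate}
\end{fact}
\begin{proof}
(i) If $\sigma(\tau)=S$, use $qS+1/(20q)\ge\kappa/4$. Otherwise AM--GM gives $q(\sigma(\tau)-\delta(\tau))+1/(20q)\ge\kappa/4-\delta(\tau)\tau$.

(ii) We may assume $\tau'=1/\tau$. The claim is clear if $\varphi(\tau')=s$. It also holds if $\tau\ge1$, since then $\sigma(\tau)\le\sigma(1)<0.211$. Otherwise $3\varphi(\tau')=\kappa\tau-\tau^2/2$, and we use the identity
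\[
1-\kappa\tau+\frac{\tau^2}2-2s'-10\Bigl(\frac\kappa4-s'\tau\Bigr)^2
=\Bigl(\tau+\frac1{2\tau}\Bigr)\bigl(g(1/\tau)-\kappa\bigr)-10\Bigl(\frac\kappa4-s'\tau-\frac1{10\tau}\Bigr)^2 .
\]
By the definitions of $\kappa$ and $s'$, both terms on the right have a double zero at $1/t_0$. The left side is quadratic, so it equals $(\frac12-10s'^2)(\tau-1/t_0)^2\ge0$.

(iii) The function $\sigma$ is non-increasing on $(0,1)$ and on $[1,\infty)$, with $\sigma(2/3)<0.2701$ and $\sigma(1)<0.211$. This gives the first claim. For $\tau\ge2.15$ we have $\sigma(\tau)=s$. On $[1.5,2.15]$, both $\sigma$ and $\Psi(\tau)/\tau$ are convex. The tangent to the latter at $2$ exceeds $0.149$ at $1.5$ and $0.121$ at $2.15$, whereas $\sigma(1.5)<0.148$ and $\sigma(2.15)=s$. So this tangent separates the two functions.

(iv) If $\tau,\tau'\ge1$, the sum is less than $0.422$. If $\tau<1$, then $\tau'\ge2-\tau$, so the sum is at most $\sigma(\tau)+\sigma(2-\tau)$. This is convex on $[2/3,1)$. Its value at $2/3$ is less than $0.2701+0.1645$, and its limit at $1$ is less than $0.418$.
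\end{proof}

By Lemma~\ref{Lblock}, an edge has at most one marked pair, and that pair is a union of blocks. In an edge of type $(3,2)$, the marked pair is the small block. An edge of type $(4,1)$ has no marked pair; we call its singleton block the \textbf{apex}. A loose edge is \textbf{special} if its blocks have sizes $3,1,1$ and the two singletons form a marked pair.

If $e$ has type $(3,2)$ with large block $P$, and $i\in P$, put
\[
M_i(e)=\{v:R_e(v)=P\setminus\{i\}\},\qquad \tau_i^*(e)=\tau_i(e)-|M_i(e)|/d_i(e).
\]
The sets $N_i(e)$, $F_i(e)$ and $M_i(e)$ are pairwise disjoint by Lemma~\ref{Lseal}(ii).

Define $c(e,i,v)$ by the first rule that applies.
\begin{enumerate}[label=(\Alph*)]
\item If $v\in F_i(e)$, it is $0$.
\item If $e$ has type $(3,2)$ and $R_e(v)$ is its large block, it is $1/4$.
\item If $e$ has type $(3,2)$ and $R_e(v)$ is its small block, it is $\varphi(\tau_i^*(e))$.
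\item If $e$ has type $(4,1)$ and $R_e(v)$ is its apex, it is $\sigma(\tau_i(e))$.
\item If $e$ has type $(4,1)$ and $i$ lies in its large block, it is $\delta(\tau_i(e))$.
\item If $e$ has type $(4,1)$ or is special, $\{i\}$ is a block, and $|R_e(v)|\ge3$, it is $1/5$.
\item Otherwise it is $s$.
\end{enumerate}

\begin{lemma}\label{L5load}
Every non-edge $f$ has total load at most $1$.
\end{lemma}
\begin{proof}
We omit the argument $f$ from $N_i,F_i,d_i,\tau_i,L_i$, and we use Lemma~\ref{Lblock}(ii) freely. If $f$ is sealed at some position, that load is zero. By Lemma~\ref{Lseal}(i), no edge of type $(4,1)$ makes a demand at the other four positions, so their loads are at most $1/4$.

Assume now that $f$ is not sealed, so that rules (A) and (B) are not used at $f$. Let the largest load be $L=L_1$. We may assume $L>1/5$. Then some edge $e=f^{1\to y}$ uses rule~(D), say with apex $f_2$ and $R_f(y)=\{1,2\}$, and $L\le\sigma(\tau_1)$. Consider the walks
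\[
e,\ f^{1\to z},\ f^{k\to z}\qquad\text{and}\qquad e,\ f^{2\to y},\ f^{2\to z},\ f^{k\to z}.
\]
They show that, for $k\ge3$,
\begin{equation}\label{Eapex}
\begin{minipage}{0.85\textwidth}
if $z\in N_k\cap N_1$, the apex of $e$ is carried to the vertex $f_2$ of $f^{k\to z}$ in two steps; if $z\in N_k\cap N_2$, it is carried to $f_1$ in three steps.
\end{minipage}
\end{equation}

No edge $f^{k\to z}$ with $k\ge3$ uses rule~(F) at $f$. Such an edge would have $|R_f(z)|\ge4$, so~\eqref{Eapex} would apply. It could not then be rigid with apex $z$. Nor could it be special, since $e$ would then be within six steps of an edge of type $(3,2)$.

We are done if
\begin{equation}\label{Egoal}
2L+3L_k\le1
\end{equation}
for $k=3,4,5$. This holds when $L_k\le s$. Otherwise one of the following cases occurs. Note that all rigid edges $f^{k\to z}$ have the same blocks, as sets of positions.

\medskip\noindent\emph{Case 1: rule (C) is used at position $k$.}
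Let $e'=f^{k\to z}$ be any edge using it. By~\eqref{Eapex}, the set $N_k$ avoids $N_1\cup N_2$. Hence $R_f(z)=\{3,4,5\}$, and the large block of $e'$ is $\{1,2,k\}$. A vertex $v\in N_1\cap M_k(e')$ would give a walk $e',(e')^{1\to v},f^{1\to v},e$ between rigid edges of different types, so there is none. Lemma~\ref{Lseal}(iii) gives $N_1\cap F_k=N_k\cap F_1=\emptyset$. Therefore $\tau_k^*(e')\ge d_1/d_k$ and $\tau_1\ge d_k/d_1$. Fact~\ref{Fnum}(ii) now gives~\eqref{Egoal}.

\medskip\noindent\emph{Case 2: rule (E) is used at position $k$, but rule (D) is not.}
Then $s<L_k\le s'$, so $\tau_k<1$. Put $D=N_1\cap N_2$. If some $z\in D$ were in $N_k$, then positions $2$ and $k$ would share a block of $f^{1\to z}$, which is adjacent to $e$. So $D\cap N_k=\emptyset$. Lemma~\ref{Lseal}(iii) again gives $N_1\cap F_k=N_k\cap F_1=\emptyset$. It follows that $|D|\le\tau_kd_k<d_k$, and hence
\[
(1+\tau_1)d_1=n-|F_1|\ge|D|+d_k>2|D|.
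\]
If $\tau_1\ge2/3$, then $L<0.271$. Otherwise $|D|<\frac56d_1$. An edge $f^{1\to z}$ can use rule~(D) at $f$ only if $z\in D$, so $L\le s'+\frac56(S-s')<0.3$. In both situations $2L+3L_k<0.6+3s'<1$.

\medskip\noindent\emph{Case 3: rule (D) is used at position $k$.}
Let $e'=f^{k\to z}$ use it, with apex $f_{k'}$ and $R_f(z)=\{k,k'\}$. If $N_k$ meets $N_1$, then~\eqref{Eapex} gives $k'=2$, so $N_k$ meets $N_2$. If $N_k$ meets $N_2$, it gives $k'=1$, so $N_k$ meets $N_1$. Either assumption thus forces both $k'=1$ and $k'=2$. Hence $N_k$ avoids $N_1\cup N_2$, and $k'\ge3$. With Lemma~\ref{Lseal}(iii), this gives $\tau_1\tau_k\ge1$. Since $L_k\le\sigma(\tau_k)$, Fact~\ref{Fnum}(ii),(iii) gives~\eqref{Egoal} if $\tau_k\ge3/2$.

\medskip
It remains to treat Case 3 with $\tau_k<3/2$. Say $k=3$ and $k'=4$. Then $\tau_1>2/3$, so $L<0.271$. Also $\tau_1<3/2$, because $\sigma(\tau_1)>1/5$.

Case 1 cannot occur at any position, since an edge $f^{j\to w}$ with $R_f(w)=\{3,4,5\}$ is within two steps of $e'$. Case 3 cannot occur at position $5$: its argument, applied with both $e$ and $e'$, would put the apex outside $\{1,2\}$ and outside $\{3,4\}$. Hence $L_5\le s'$.

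For $j\in\{3,4\}$, either $L_j\le s'$ or Case 3 occurs at $j$. In the latter case $\tau_j\ge1/\tau_1>2/3$, and Fact~\ref{Fnum}(iv) applies. Either way $L+L_j<0.435$. The total load is therefore less than $0.87+s'<1$.
\end{proof}

\begin{lemma}\label{L5inc}
Every edge $e$ has $I(e)\ge\kappa$.
\end{lemma}
\begin{proof}
We now omit the argument $e$. By Lemma~\ref{Lseal}(ii), rule~(A) does not apply to $c(e,i,v)$ when $v\in N_j$ and $\{i,j\}$ is unmarked.

\medskip\noindent\emph{Loose edges that are not special.}
We can group the blocks into three parts so that the marked pair, if there is one, lies within a part. Lemma~\ref{Lloose} gives $I(e)\ge2s(2\sqrt3+1)>1.05$.

\medskip\noindent\emph{Special edges.}
Let the large block be $\{1,2,3\}$. Put $x=(d_1+d_2+d_3)/3$ and $q=(d_4+d_5)/2$. Write $|N_1\cup N_2\cup N_3|=(1+\varepsilon)x$, where $0\le\varepsilon\le2$. Then $|N_1\cap N_2\cap N_3|\ge(1-2\varepsilon)x$. By convexity,
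\begin{align*}
I_1+I_2+I_3&\ge3s\varepsilon+6sq/x,\\
I_4+I_5&\ge\frac{2x}q\Bigl(s(1+\varepsilon)+\bigl(\tfrac15-s\bigr)(1-2\varepsilon)\Bigr)\ge\frac{2x}q\,(0.2-0.045\varepsilon).
\end{align*}
Thus $I(e)\ge3s\varepsilon+2\sqrt{12s(0.2-0.045\varepsilon)}$. This is concave in $\varepsilon$, and it exceeds $1.06$ at $0$ and at $2$.

\medskip\noindent\emph{Type $(4,1)$.}
Let the apex be at position $5$. For $i\le4$, Fact~\ref{Fnum}(i) with $q=d_5/d_i$ gives $I_i\ge\kappa/4-d_i/(20d_5)$. Also $c(e,5,v)\ge|R_e(v)|/20$, so $I_5\ge(d_1+\dots+d_4)/(20d_5)$. The sum is at least $\kappa$.

\medskip\noindent\emph{Type $(3,2)$.}
Let the large block be $\{1,2,3\}$ and put $q=(d_4+d_5)/2$. For $i\le3$, put $u_i=d_i/q$ and $\mu_i=|M_i|/q$. We may assume $\mu_1\ge\mu_2\ge\mu_3$. With $m=|N_4\cap N_5|$, we have $\tau_i^*\ge(2q-m)/d_i$. Each vertex of $M_i$ contributes a demand $s$, so Lemma~\ref{Lline} gives
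\[
I_i\ge\Psi(1/u_i)+s\mu_i/u_i\qquad(i\le3).
\]
At positions $4$ and $5$, a vertex $v\in N_1\cup N_2\cup N_3$ contributes at least $|R_e(v)|/12$, unless it lies in some $M_i$, in which case it contributes $s$. Put $\gamma=\frac13-2s\approx0.096397$. Since $1/d_4+1/d_5\ge2/q$,
\[
I_4+I_5\ge\sum_{i\le3}\Bigl(\frac{u_i}6-\gamma\mu_i\Bigr)\qquad\text{and}\qquad I_4+I_5\ge2s(\mu_1+\mu_2+\mu_3).
\]
The second bound exceeds $1.03$ if $\mu_3\ge1.45$, so assume $\mu_3<1.45$. The first bound gives
\[
I(e)-\kappa\ge\sum_{i\le3}h(u_i,\mu_i),\qquad\text{where}\quad h(u,\mu)=\Psi(1/u)+\frac u6-\frac\kappa3+\mu\Bigl(\frac su-\gamma\Bigr).
\]

We claim that
\begin{equation}\label{Eh}
h(u,\mu)\ge-\gamma(\mu-1.4)_+\qquad(u>0,\ \mu\ge0).
\end{equation}
Since $s>1.22\gamma$, we have $h\ge0$ when $u\le1.22$. When $u>1.22$,
\[
u\,h(u,\mu)=\frac{(u-\kappa)^2}6-\mu(\gamma u-s)\ge(u-1.22)\Bigl(\frac{4(1.22-\kappa)}6-\gamma\mu\Bigr),
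\]
which is nonnegative for $\mu\le1.4$. The slope of $h$ in $\mu$ is at least $-\gamma$, so~\eqref{Eh} follows.

We may therefore assume $\mu_1>1.4$. The disjoint sets $M_1$ and $M_2$ lie in $N_3$, so $u_3\ge\mu_1+\mu_2>\kappa$. By AM--GM,
\[
\frac{\kappa^2}{6u_3}+\Bigl(\frac16-\gamma\Bigr)u_3>0.219>\frac\kappa3-1.3\gamma,
\]
and hence $h(u_3,\mu_3)\ge\gamma(u_3-1.3-\mu_3)$. Using~\eqref{Eh} for the other two terms, we obtain
\[
\sum_{i\le3}h(u_i,\mu_i)\ge\gamma\bigl(\min\{\mu_2,1.4\}+0.1-\mu_3\bigr)\ge0,
\]
because $\mu_3\le\min\{\mu_2,1.45\}$.
\end{proof}

Lemmas~\ref{Ldis}, \ref{L5load} and~\ref{L5inc} prove Theorem~\ref{Thom}(i), and hence Theorem~\ref{T5}.

\section{Concluding remarks}\label{Srem}

The thresholds $120$ and $150$ come only from the lengths of the walks in Lemmas~\ref{Lblock} and~\ref{Lsep}, and we have not optimized them. We have not proved stability, nor the $\ell_2$-norm versions of our theorems in the sense of~\cite{BDHLZ}.

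The second construction extends to every even $r$: take the $r$-sets that meet both halves in a positive even number of vertices, and recurse. The argument of Section~\ref{Spre} gives
\[
\pi(C_\ell^{r-})\ge\frac{2^{r-2}-1}{2^{r-1}-1}\qquad\text{for }\ell\equiv\pm1\pmod r.
\]
We have not found demands that match this bound for general $r$.

\begin{problem}
Does equality hold for every even $r\ge8$ and all sufficiently large $\ell\equiv\pm1\pmod r$?
\end{problem}

\end{document}
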